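\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}_\infty}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pref}{\Phi^{\mathrm{ref}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Modified scattering for the Vlasov--Riesz system]{A short proof of modified scattering for the long-range Vlasov--Riesz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hong and Pankavich on modified scattering for small solutions of the three-dimensional Vlasov--Riesz system with potential $\lambda|x|^{-\alpha}$, $\frac12<\alpha<1$. We follow the reference flow forward and the characteristic flow backward, and estimate the time derivative of this composition by means of a constant Wronskian. The argument needs weaker assumptions on the data, and gives the rate $t^{1-2\alpha}$ in every $L^p$, $1\le p\le\infty$. The same lemmas produce the global solution and its dispersion bounds by a single contraction, so the paper is self-contained.
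\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}

The Vlasov--Riesz system for a distribution function $f=f(t,x,v)$ on $[0,\infty)\times\R^3\times\R^3$ is
\begin{equation}\label{eq:VR}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\E_f\cdot\nabla_vf=0,\qquad f(0)=f_0,\\
&\E_f=-\nabla w*\rho_f,\qquad \rho_f=\int_{\R^3}f\,dv,\qquad w(x)=\frac{\lambda}{|x|^\alpha},
\end{aligned}
\right.
\end{equation}
where $\lambda=1$ for repulsive and $\lambda=-1$ for attractive interactions. Throughout the paper, $0<\alpha<1$.

The exponent $\alpha=1$ gives the Vlasov--Poisson system, for which Bardos and Degond \cite{BD} constructed global decaying solutions from small data. These solutions do not scatter freely \cite{ChoiHa}. Choi and Kwon \cite{ChoiKwon} showed that they converge along logarithmically corrected trajectories, and Ionescu, Pausader, Wang and Widmayer \cite{IPWW} identified the correction explicitly. Scattering operators are studied in \cite{FOPW,Bigorgne}.

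For $\alpha<1$ the correction grows like $t^{1-\alpha}$. Huang and Kwon \cite{HuangKwon} proved modified scattering for $\alpha$ close to $1$, and Hong and Pankavich \cite{HP} reached the whole range $\frac12<\alpha<1$. Huang and Xie then treated the Vlasov--Hartree system in this range \cite{HX1}, and \eqref{eq:VR} for $0<\alpha\le\frac12$, where further corrections are needed \cite{HX2}. In this regime both of their papers use a corrected profile built from a nonlinear action, and assume more derivatives and more weights than \cite{HP}. Our purpose is to give an elementary proof of the main theorem of \cite{HP}.

\subsection{Statement of the main result}

Write $z=(x,v)\in\R^6$. We measure the size of the data by
\[
\|h\|_*:=\|h\|_{L^1_{x,v}}+\|h\|_{L^1_xL^\infty_v}+\|h\|_{L^1_vL^\infty_x}.
\]
Fix $\varepsilon:=\alpha/4$. A continuous field $\E:[0,\infty)\times\R^3\to\R^3$ is called \emph{admissible} if, for all $t,y,y'$,
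\begin{equation}\label{eq:admissible}
|\E(t,y)|\le\frac{\varepsilon}{(1+t)^{1+\alpha}},\qquad
|\E(t,y)-\E(t,y')|\le\frac{\varepsilon|y-y'|}{(1+t)^{2+\alpha}}.
\end{equation}
Such a field has a global characteristic flow $\Phi(t)(z)=(\X(t,z),\V(t,z))$, defined by
\[
\partial_t\X=\V,\qquad\partial_t\V=\E(t,\X),\qquad\Phi(0)(z)=z.
\]
The flow preserves Lebesgue measure by Liouville's theorem. Since the force is integrable in time, the limit $\V^+(z):=\lim_{t\to\infty}\V(t,z)$ exists.

By a \emph{solution} of \eqref{eq:VR} we mean a locally Lipschitz function $f$, with $f(t)\in L^1(\R^6)$, that satisfies the equation almost everywhere. For small data there is exactly one solution whose field is admissible (Theorem~\ref{thm:GWP}). Using the flow of that field, we define the velocity correction and the reference flow as in \cite{HP}:
\begin{align}
\A(v)&:=-\int_{\R^6}\nabla w\big(v-\V^+(\tilde z)\big)f_0(\tilde z)\,d\tilde z,\label{eq:A}\\
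\Pref(t)(x,v)&:=\Big(x+tv-\frac{t^{1-\alpha}-1}{1-\alpha}\A(v),\ v\Big).\label{eq:ref}
\end{align}

\begin{theorem}[Modified scattering]\label{thm:main}
Let $\frac12<\alpha<1$. There is $\eta_*>0$ with the following property. Assume that
\[
\jb{x}f_0\in W^{1,1}(\R^6)\cap W^{1,\infty}(\R^6),\qquad \eta:=\|\jb{x}f_0\|_*\le\eta_*,
\]
and let $f$ be the global solution of \eqref{eq:VR} with admissible field. Then there is $f^+\in L^1(\R^6)\cap L^\infty(\R^6)$ such that, for all $t\ge1$ and $1\le p\le\infty$,
\begin{equation}\label{eq:main}
\big\|f\big(t,\Pref(t)(x,v)\big)-f^+(x,v)\big\|_{L^p(\R^6)}
\lesssim\frac{\eta}{t^{2\alpha-1}}\,\big\|\jb{x}\nabla_{(x,v)}f_0\big\|_{L^p(\R^6)}.
\end{equation}
\end{theorem}

\begin{remark}[The theorem of Hong and Pankavich]\label{rem:HP}
$(i)$ In \cite[Theorem 1.1]{HP} it is assumed that $f_0\ge0$, that
\begin{equation}\label{eq:HPdata}
\|\jb{x}f_0\|_{W^{1,1}_{x,v}\cap W^{1,\infty}_{x,v}}+\|\jb{x}f_0\|_{W^{1,1}_xW^{1,\infty}_v\cap W^{1,1}_vW^{1,\infty}_x}\le\eta_*,
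\end{equation}
and that $f\in C([0,\infty);W^{1,1}\cap W^{1,\infty})$ is a solution obeying
\begin{equation}\label{eq:HPdecay}
\jb{t}^{1+\alpha}\|\E_f(t)\|_{L^\infty}+\jb{t}^{2+\alpha}\|\nabla\E_f(t)\|_{L^\infty}+\jb{t}^{3}\|\nabla^2\E_f(t)\|_{L^\infty}\lesssim\eta_*.
\end{equation}
The conclusion there is \eqref{eq:main} for $p=\infty$, with right side $\eta_*^2t^{1-2\alpha}$ and $f^+\in L^1\cap L^\infty$.

Theorem~\ref{thm:main} contains this statement. Indeed, such an $f$ is locally Lipschitz, by the equation. Its field is uniformly Lipschitz in $x$, and lies in $C_tL^1_{\mathrm{loc}}$ because $\nabla w\in L^1+L^\infty$. Hence the field is continuous, and it is admissible when $\eta_*$ is small. Finally, \eqref{eq:HPdata} gives $\eta+\|\jb{x}\nabla f_0\|_{L^p}\lesssim\eta_*$. It also gives $\|\nabla f_0\|_*\lesssim\eta_*$, so Theorem~\ref{thm:GWP} below reproves all three bounds in \eqref{eq:HPdecay}.

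$(ii)$ Theorem~\ref{thm:main} requires neither a sign condition nor smallness of $\nabla f_0$. The case $p=1$ is the $L^1$ convergence asked for in \cite[Remark 1.4$(ii)$]{HP}.
\end{remark}

The proof in \cite{HP} shows convergence of a wave operator that applies $\Phi(t)$ first and an inverse reference flow second. To pass from this to convergence of $f$, it propagates weighted $W^{1,\infty}$ bounds for the modified distribution. Those bounds involve second derivatives of the correction, which in turn require a time-dependent substitute for $\A$ and second derivatives of the flow.

We compose in the opposite order. Setting
\[
\Omega(t):=\Phi(t)^{-1}\circ\Pref(t),\qquad\text{we have}\qquad f\big(t,\Pref(t)(z)\big)=f_0\big(\Omega(t)(z)\big),
\]
so it is enough to bound $\partial_t\Omega$. The velocity is constant along the reference flow, and therefore $\A$ is never differentiated. In fact
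\[
\partial_t\Omega=-(D\Phi)^{-1}\big(t^{-\alpha}\A(\V),\,\E_f(t,\X)\big).
\]
A Wronskian identity shows that $(D\Phi)^{-1}(a,b)$ has size at most $|a-tb|+t^{1-\alpha}|b|$, up to a constant. For the vector above, both terms are $O(t^{-2\alpha})$, up to a weight in the initial position. This is integrable when $\alpha>\frac12$. No auxiliary correction, second derivative of the flow, or propagated weighted norm is needed.

Several ingredients are borrowed. Differentiating a wave operator in time is Cook's method \cite{Cook}, and \eqref{eq:ref} is a correction of Dollard type \cite{Dollard}; see \cite{DG} for the classical particle version. For Vlasov equations, showing that the time derivative of the corrected profile is integrable is a standard strategy \cite{IPWW,Breton,Bigorgne}. Wave operators for the characteristics are used in \cite{HP0,HP}, and so is the expression of the field as an integral against $f_0$. The Wronskian identity is the symplectic invariance of the flow, a structure exploited in other ways in \cite{FOPW,HX1}. Lemma~\ref{lem:dispersion} is a Jacobian-free form of the dispersion argument of \cite{BD}. Inequality \eqref{eq:kernel} is familiar from mean-field limits \cite{HJ}, and the extra decay of $\nabla^2\E_f$ comes from a Galilean vector field, as in \cite{Smulevici}. Our contribution is the way these are combined.

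\subsection{Organization of the paper}
Section~\ref{sec:GWP} proves three lemmas on the characteristic flow and uses them to construct the solution. Section~\ref{sec:wave} bounds $\partial_t\Omega$, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\subsection{Notation}
We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\|h\|_{L^1_xL^\infty_v}=\int\|h(x,\cdot)\|_{L^\infty}\,dx$, and similarly with $x$ and $v$ exchanged. The Jacobian matrix of $\Phi(t)$ is $D\Phi(t)$, and $\nabla f_0=\nabla_{(x,v)}f_0$. Implicit constants depend only on $\alpha$, and in Lemma~\ref{lem:dispersion} on $\beta$. The admissible fields form a complete metric space for the distance
\[
d(\E,\tilde\E):=\sup_{t,y}\,(1+t)^{1+\alpha}|\E(t,y)-\tilde\E(t,y)|.
\]

\section{Global well-posedness with dispersion bounds}\label{sec:GWP}

We first supply the solution to which Theorem~\ref{thm:main} refers. The next result is a variant of \cite[Theorem 2.1]{HP}.

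\begin{theorem}[Global well-posedness]\label{thm:GWP}
Let $0<\alpha<1$ and $f_0\in W^{1,1}(\R^6)\cap W^{1,\infty}(\R^6)$, with $\|f_0\|_*$ sufficiently small. Then \eqref{eq:VR} has exactly one solution with admissible field, and $f(t)=f_0\circ\Phi(t)^{-1}$. The matrix $\nabla\E_f$ is symmetric and continuous in $(t,x)$, and
\begin{align}
(1+t)^{1+\alpha}\|\E_f(t)\|_{L^\infty}+(1+t)^{2+\alpha}\|\nabla\E_f(t)\|_{L^\infty}&\lesssim\|f_0\|_*,\label{eq:decay}\\
(1+t)^{2+2\alpha}\|\nabla^2\E_f(t)\|_{L^\infty}&\lesssim\|\nabla f_0\|_*.\label{eq:decay2}
\end{align}
\end{theorem}

The bound \eqref{eq:decay2} plays no role in the proof of scattering. We include it only to recover the last term of \eqref{eq:HPdecay}.

\subsection{Bounds for the characteristic flows}

All our information on the dependence of the flow on its data comes from the following estimate.

\begin{lemma}[Difference of two characteristics]\label{lem:difference}
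Let $\E,\tilde\E$ be admissible, with characteristics $\X,\tilde\X$, and put $\xi(t)=\X(t,z)-\tilde\X(t,\tilde z)$. Then
\begin{align}
(1+t)^{1+\alpha}|\xi''(t)|&\le2\varepsilon|z-\tilde z|+2d(\E,\tilde\E),\label{eq:acc}\\
|\xi(t)-\xi(0)-t\xi'(0)|&\le t\Big(\frac12|z-\tilde z|+\frac2\alpha\,d(\E,\tilde\E)\Big).\label{eq:pos}
\end{align}
\end{lemma}

\begin{proof}
The number $M:=\sup_{t\ge0}(1+t)^{1+\alpha}|\xi''(t)|$ is at most $2\varepsilon$, and in particular finite. Integrating twice,
\[
|\xi(t)-\xi(0)-t\xi'(0)|\le\frac{tM}{\alpha},\qquad\text{so}\qquad|\xi(t)|\le(1+t)\Big(|z-\tilde z|+\frac M\alpha\Big).
\]
Since $\xi''=\E(t,\X)-\E(t,\tilde\X)+(\E-\tilde\E)(t,\tilde\X)$, the Lipschitz bound in \eqref{eq:admissible} gives
\[
M\le\varepsilon|z-\tilde z|+\frac{\varepsilon}{\alpha}M+d(\E,\tilde\E).
\]
As $\varepsilon/\alpha=\frac14$, this proves \eqref{eq:acc}, and hence \eqref{eq:pos}.
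\end{proof}

For a single characteristic of an admissible field, integrate $\partial_t(\X-t\V)=-t\E(t,\X)$ over $[0,t]$ and $\partial_t\V=\E(t,\X)$ over $[t,\infty)$. This gives
\begin{equation}\label{eq:rays}
\Big|\frac{\X(t,z)}{t}-\V(t,z)\Big|+\big|\V(t,z)-\V^+(z)\big|\lesssim\frac{\jb{x}}{t^\alpha}\qquad(t\ge1).
\end{equation}

\begin{lemma}[Dispersion]\label{lem:dispersion}
Let $\E$ be admissible and $0<\beta<3$. For all $t\ge0$, $y\in\R^3$ and measurable $h$,
\[
\int_{\R^6}\frac{|h(z)|}{|y-\X(t,z)|^\beta}\,dz\lesssim\frac{\|h\|_*}{(1+t)^\beta},
\qquad
\int_{\R^6}\frac{|h(z)|}{|y-\V^+(z)|^\beta}\,dz\lesssim\|h\|_*.
\]
\end{lemma}

\begin{proof}
Let $t\ge1$ and fix $x$. By \eqref{eq:pos},
\[
|\X(t,x,v)-\X(t,x,v')-t(v-v')|\le\tfrac t2|v-v'|.
\]
Thus $v\mapsto v+(y-\X(t,x,v))/t$ is a contraction of $\R^3$. Its fixed point $v_*$ satisfies $\X(t,x,v_*)=y$, and therefore $|y-\X(t,x,v)|\ge\frac t2|v-v_*|$. Separating the regions $|v-v_*|\le1$ and $|v-v_*|>1$, we find
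\[
\int_{\R^3}\frac{|h(x,v)|}{|y-\X(t,x,v)|^\beta}\,dv\lesssim t^{-\beta}\big(\|h(x,\cdot)\|_{L^\infty}+\|h(x,\cdot)\|_{L^1}\big).
\]
Integration in $x$ gives the first bound. For $t\le1$, fix $v$ instead. Now \eqref{eq:pos} gives $|\X(t,x,v)-\X(t,x',v)-(x-x')|\le\frac12|x-x'|$, and the same argument applies in the variable $x$.

For the second bound, apply the first at the point $ty$, multiply by $t^\beta$, and let $t\to\infty$. Since $\X/t\to\V^+$ by \eqref{eq:rays}, Fatou's lemma concludes the proof.
\end{proof}

We shall use Lemma~\ref{lem:dispersion} together with the inequality
\begin{equation}\label{eq:kernel}
|\nabla w(a)-\nabla w(b)|\lesssim|a-b|\big(|a|^{-2-\alpha}+|b|^{-2-\alpha}\big).
\end{equation}
To check it, suppose $|a|\le|b|$. If $|a-b|\le|a|/2$, use the mean value theorem. Otherwise the left side is at most $2|a|^{-1-\alpha}\le4|a-b||a|^{-2-\alpha}$.

\begin{lemma}[Inverse of the linearized flow]\label{lem:inverse}
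Let $\E$ be admissible, with $\nabla\E$ continuous and symmetric. For all $t\ge0$, $z\in\R^6$ and $a,b\in\R^3$,
\[
\big|[D\Phi(t)(z)]^{-1}(a,b)\big|\lesssim|a-tb|+(1+t)^{1-\alpha}|b|.
\]
\end{lemma}

\begin{proof}
The flow is $C^1$, and $D\Phi(s)(z)$ maps $(\xi(0),\xi'(0))$ to $(\xi(s),\xi'(s))$ for each solution of
\[
\xi''(s)=\nabla\E\big(s,\X(s,z)\big)\,\xi(s).
\]
Let $\xi$ be a solution with $|(\xi(0),\xi'(0))|=1$. Passing to the limit in the difference quotients in \eqref{eq:acc}, we get $|\xi''(s)|\le2\varepsilon(1+s)^{-1-\alpha}$. Since $(\xi-s\xi')'=-s\xi''$, it follows that
\[
|\xi'(t)|\lesssim1,\qquad|\xi(t)-t\xi'(t)|\lesssim(1+t)^{1-\alpha}.
\]
Let $u$ be the solution with $(u(t),u'(t))=(a,b)$. The vector to be estimated is $(u(0),u'(0))$. Because $\nabla\E$ is symmetric, the Wronskian $u\cdot\xi'-u'\cdot\xi$ is constant. Thus
\[
u(0)\cdot\xi'(0)-u'(0)\cdot\xi(0)=(a-tb)\cdot\xi'(t)-b\cdot\big(\xi(t)-t\xi'(t)\big).
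\]
The supremum of the left side over all such $\xi$ is $|(u(0),u'(0))|$, and the lemma follows.
\end{proof}

\subsection{Proof of global well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:GWP}]
For an admissible field $\E$, define
\begin{equation}\label{eq:T}
\T\E(t,y):=-\int_{\R^6}\nabla w\big(y-\X(t,z)\big)f_0(z)\,dz.
\end{equation}
By the chain rule, a locally Lipschitz function solves the linear transport equation with field $\E$ exactly when it is constant along the flow. Since the flow preserves measure, solutions of \eqref{eq:VR} with admissible field correspond to fixed points of $\T$, through $f(t)=f_0\circ\Phi(t)^{-1}$.

Lemma~\ref{lem:dispersion} and \eqref{eq:kernel} give
\begin{equation}\label{eq:Tbounds}
|\T\E(t,y)|\lesssim\frac{\|f_0\|_*}{(1+t)^{1+\alpha}},\qquad
|\T\E(t,y)-\T\E(t,y')|\lesssim\frac{\|f_0\|_*|y-y'|}{(1+t)^{2+\alpha}}.
\end{equation}
Together with \eqref{eq:pos}, they also give
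\[
|\T\E-\T\tilde\E|(t,y)\lesssim\frac{\|f_0\|_*}{(1+t)^{2+\alpha}}\sup_z|\X(t,z)-\tilde\X(t,z)|
\lesssim\frac{\|f_0\|_*}{(1+t)^{1+\alpha}}\,d(\E,\tilde\E).
\]

To see that $\T\E$ is regular, replace $w$ in \eqref{eq:T} by $w_\delta=(1-\chi(\cdot/\delta))w$, where $\chi\in C_c^\infty$ equals $1$ near the origin. By dominated convergence, the resulting field and its gradient are continuous in $(t,y)$, and the gradient is symmetric. With $\theta=\frac{1-\alpha}2$ we have
\[
|\nabla^k(w-w_\delta)(y)|\lesssim\delta^\theta|y|^{-k-\alpha-\theta}\qquad(k=1,2),\qquad 2+\alpha+\theta<3.
\]
By Lemma~\ref{lem:dispersion}, the truncated fields and their gradients converge uniformly as $\delta\to0$. So $\T\E$ and $\nabla\T\E$ are continuous, and $\nabla\T\E$ is symmetric.

For small $\|f_0\|_*$, the map $\T$ is therefore a contraction of the space of admissible fields. Its unique fixed point gives the solution, and \eqref{eq:Tbounds} gives \eqref{eq:decay}.

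Finally, let $G_j=(1+t)\partial_{x_j}+\partial_{v_j}$. Lemma~\ref{lem:inverse} shows that $f(t)\in W^{1,1}\cap W^{1,\infty}$. With $(a,b)=((1+t)e_j,e_j)$, it also shows that
\[
|G_jf|\big(t,\Phi(t)(z)\big)\lesssim(1+t)^{1-\alpha}|\nabla f_0(z)|\quad\text{for a.e. }z.
\]
Since $(1+t)\partial_j\rho_f=\int G_jf\,dv$ and $\partial_j\nabla\E_f=-\nabla^2w*\partial_j\rho_f$, we obtain
\[
|\partial_j\nabla\E_f(t,y)|\lesssim\frac1{(1+t)^{\alpha}}\int_{\R^6}\frac{|\nabla f_0(z)|}{|y-\X(t,z)|^{2+\alpha}}\,dz,
\]
and Lemma~\ref{lem:dispersion} gives \eqref{eq:decay2}.
\end{proof}

\section{The modified wave operator for characteristic flows}\label{sec:wave}

From now on, $f_0$, $\eta$ and $f$ are as in Theorem~\ref{thm:main}, and $\Phi$ is the flow of $\E_f$. Note that $\|f_0\|_*\le\eta$.

\subsection{The modified reference flow}

By Lemma~\ref{lem:dispersion} and \eqref{eq:kernel}, the integral \eqref{eq:A} defines a bounded continuous function. Thus $\Pref(t)$ translates $x$ by a continuous function of $v$, and it preserves Lebesgue measure by Fubini's theorem. The next lemma explains the choice of $\A$.

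\begin{lemma}[Asymptotics of the force]\label{lem:force}
For all $t\ge1$ and $z=(x,v)\in\R^6$,
\[
\big|t^{1+\alpha}\E_f\big(t,\X(t,z)\big)-\A\big(\V(t,z)\big)\big|\lesssim\frac{\eta\jb{x}}{t^\alpha}.
\]
\end{lemma}

\begin{proof}
For $\tilde z=(\tilde x,\tilde v)$, put
\[
a=\frac{\X(t,z)-\X(t,\tilde z)}{t},\qquad b=\V(t,z)-\V^+(\tilde z).
\]
By \eqref{eq:rays}, $|a-b|\lesssim\jb{x}\jb{\tilde x}t^{-\alpha}$. Since $\E_f=\T\E_f$ and $\nabla w$ is homogeneous of degree $-1-\alpha$, the quantity to be bounded is
\[
\Big|\int_{\R^6}\big(\nabla w(a)-\nabla w(b)\big)f_0(\tilde z)\,d\tilde z\Big|
\lesssim\frac{\jb{x}}{t^\alpha}\int_{\R^6}\big(|a|^{-2-\alpha}+|b|^{-2-\alpha}\big)\jb{\tilde x}|f_0(\tilde z)|\,d\tilde z,
\]
where we used \eqref{eq:kernel}. The last integral is $\lesssim\eta$, by Lemma~\ref{lem:dispersion} with $\beta=2+\alpha$ and $h=\jb{x}f_0$.
\end{proof}

\subsection{The finite-time wave operator}

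Recall that $\Omega(t)=\Phi(t)^{-1}\circ\Pref(t)$. This map is jointly continuous in $(t,z)$, and it preserves Lebesgue measure because both factors do. We denote its position component by $\Omega_1(t)$.

\begin{proposition}[Time derivative of the wave operator]\label{prop:wave}
For every $z\in\R^6$, the curve $t\mapsto\Omega(t)(z)$ is $C^1$ on $[1,\infty)$, and
\[
|\partial_t\Omega(t)(z)|\lesssim\frac{\eta}{t^{2\alpha}}\,\jb{\Omega_1(t)(z)}.
\]
\end{proposition}

\begin{proof}
Fix $z=(x,v)$ and put $\omega(t)=\Omega(t)(z)$. This curve is $C^1$, because $\Phi(t)^{-1}$ is $C^1$ jointly in time and phase space and $t\mapsto\Pref(t)(z)$ is smooth. Write
\[
(X,V):=\Phi(t)\big(\omega(t)\big)=\Pref(t)(z),
\]
so that $V=v$. Differentiating both expressions in $t$,
\[
\big(V,\E_f(t,X)\big)+D\Phi(t)\big(\omega(t)\big)\,\omega'(t)=\big(V-t^{-\alpha}\A(V),\,0\big).
\]
We solve for $\omega'(t)$ and apply Lemma~\ref{lem:inverse} with $(a,b)=(t^{-\alpha}\A(V),\E_f(t,X))$:
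\[
|\omega'(t)|\lesssim\big|t^{-\alpha}\A(V)-t\E_f(t,X)\big|+t^{1-\alpha}|\E_f(t,X)|.
\]
The point $(X,V)$ is reached at time $t$ by the characteristic with initial point $\omega(t)$. Hence Lemma~\ref{lem:force} bounds the first term by $C\eta t^{-2\alpha}\jb{\Omega_1(t)(z)}$. The second is $\lesssim\eta t^{-2\alpha}$ by \eqref{eq:decay}.
\end{proof}

\section{Proof of modified scattering}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
g(t,z):=f\big(t,\Pref(t)(z)\big)=f_0\big(\Omega(t)(z)\big),\qquad H:=\jb{x}|\nabla f_0|.
\]
For each $z$, the function $t\mapsto g(t,z)$ is locally Lipschitz on $[1,\infty)$. By Rademacher's theorem, $f_0$ is differentiable outside a null set. As each $\Omega(s)$ preserves measure, Fubini's theorem shows that, for a.e.\ $z$, the point $\Omega(s)(z)$ avoids this set for a.e.\ $s$. For such $z$, the chain rule and Proposition~\ref{prop:wave} give
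\[
|g(t',z)-g(t,z)|\lesssim\eta\int_t^{t'}s^{-2\alpha}H\big(\Omega(s)(z)\big)\,ds\qquad(1\le t\le t').
\]
Now $\|H\circ\Omega(s)\|_{L^p}=\|H\|_{L^p}$. By Minkowski's inequality and $2\alpha>1$,
\[
\|g(t')-g(t)\|_{L^p}\lesssim\frac{\eta}{t^{2\alpha-1}}\,\|H\|_{L^p}\qquad(1\le p\le\infty).
\]
Since $g(t)$ and $H$ belong to $L^1\cap L^\infty$, the family $g(t)$ converges in $L^1\cap L^\infty$ to a function $f^+$. Letting $t'\to\infty$ gives \eqref{eq:main}.
\end{proof}

\end{document}
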